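\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[On the growth theorem of Bell and Zelmanov]{On the growth theorem of Bell and Zelmanov: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bell and Zelmanov's characterization of the growth functions of algebras, semigroups, and hereditary languages. One greedy rule on binary words realizes every admissible superlinear function.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth function} of a semigroup with a finite generating set counts, for each $n\ge1$, the elements that are products of at most $n$ generators. For a nonzero finitely generated associative algebra over a field, one takes instead the dimension of the span of these products. Changing the generators rescales $n$ by at most a bounded factor. Accordingly, weakly increasing functions $F$ and $G$ are called \emph{asymptotically equivalent}, written $F\sim G$, if for some positive integer $C$,
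\[
F(n)\le G(Cn)\quad\text{and}\quad G(n)\le F(Cn)\qquad\text{for all }n\ge1.
\]
No constant factor is allowed outside the functions.

A \emph{hereditary language} is a nonempty set of words over a finite alphabet that is closed under taking subwords, that is, blocks of consecutive letters. Its growth function counts its words of length at most $n$, including the empty word.

The problem of describing all growth functions has a long history. Borho and Kraft \cite{BK} realized $n^\alpha$ for each real $\alpha\ge2$, and Bergman \cite{Berg} showed that nothing lies strictly between linear and quadratic growth. Smoktunowicz and Bartholdi \cite{SB} realized every increasing submultiplicative $F$ that satisfies $F(Cn)\ge nF(n)$ for some $C$ and all $n$. Bell and Zelmanov \cite{BZ} found the complete answer. To state it, write $\mathbb N=\{0,1,2,\ldots\}$, and for $F:\mathbb N\to\mathbb N$ put $F'(0)=F(0)$ and $F'(n)=F(n)-F(n-1)$ for $n\ge1$.

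\begin{theorem}[Bell--Zelmanov]\label{thm:main}
Up to asymptotic equivalence, finitely generated algebras over any given field, finitely generated semigroups, and hereditary languages have the same growth functions. These are the positive integer constants, the increasing linear functions, and the weakly increasing functions $F:\mathbb N\to\mathbb N$ such that
\begin{enumerate}
\item[(i)] $F'(n)\ge n+1$ for all $n\ge0$;
\item[(ii)] $F'(m)\le F'(n)^2$ whenever $1\le n\le m\le 2n$.
\end{enumerate}
\end{theorem}

The hard part is to build a language from a function satisfying (i) and (ii). We do this by the following rule. \emph{Go through the words in $x$ and $y$ in order of length, and within each length begin with those in which the $y$'s are farthest apart. Keep a word whenever its proper subwords have been kept and $F$ leaves room for it.} When $F(0)=1$, we show that the growth function $G$ of the resulting language satisfies
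\[
G(n)\le F(n)\le G\bigl(3F'(1)\,n\bigr)\qquad\text{for all }n\ge0.
\]
The proof consists of one injection, one choice of a minimal integer, and one induction.

Several ingredients come from \cite{BZ}: the use of words with widely spaced $y$'s, the idea of adding words length by length while staying below $F$, and the plan of iterating (ii) from a length at which a smaller spacing would give too many words. In that paper the words of length $n$ form an explicit set with two recursively defined parameters. The analysis (we refer to the 2019 preprint) uses a generating function, six lemmas of estimates, two further lemmas on the parameters, and a final division into cases, and it yields $F(n)\le G(2^{16}n)$ for large $n$. Our language has no parameters to track. A spacing is chosen only in the analysis, separately for each $n$, and the choices made for different $n$ never have to be compared.

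The closest later construction that we know is Greenfeld's \cite[\S3.2]{Gre}. It uses the same spaced words, and on each of a sequence of intervals of lengths it takes all of them until a quota is reached. It does not need (ii), but it treats only polynomially bounded functions, and only up to the coarser equivalence that allows outer constant factors. Greenfeld, Moreira, and Zelmanov \cite{GMZ} realize $F$ by the subwords of a recurrent infinite word when, in addition, $F'$ is weakly increasing. They also show that infinite words cannot account for all the functions in Theorem \ref{thm:main}. Finally, filling each degree in a fixed order recalls Macaulay's use of lexicographic segments for commutative algebras \cite{Mac}.

In \S2 we prove the necessity of the conditions in Theorem \ref{thm:main}. That material is classical, and we include it, with Bergman's gap theorem, so that no outside result is needed. In \S3 we prove two estimates for spaced words. In \S4 we analyze the greedy rule and deduce the theorem.

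\section{Necessary properties of growth functions}

We begin with the standard passage from algebras to words. The first two propositions together correspond to \cite[Proposition 2.1]{BZ}.

\begin{proposition}\label{prop:words}
If $\gamma$ is a growth function of a finitely generated algebra $A$ over a field $k$, then some hereditary language has growth function $\gamma(n)+1$ for $n\ge1$.
\end{proposition}

\begin{proof}
Adjoin a new identity to $A$, and evaluate words in the generators in $k1\oplus A$. Order the words first by length and then lexicographically. Call a word \emph{reducible} if its value is a linear combination of the values of smaller words. The order is preserved by multiplication on either side, so a word with a reducible subword is reducible. The remaining words therefore form a hereditary language. Those of length at most $n$ give a basis for the span of the values of all words of length at most $n$, and this span has dimension $\gamma(n)+1$.
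\end{proof}

For the rest of this section, $L$ is a hereditary language and $g(n)$ is the number of its words of length exactly $n$.

\begin{proposition}\label{prop:square}
If $1\le n\le m\le2n$, then $g(m)\le g(n)^2$.
\end{proposition}

\begin{proof}
The first $n$ letters and the last $n$ letters of a word of length $m$ determine it.
\end{proof}

Next comes Bergman's gap theorem \cite{Berg}; see also \cite[Theorem 2.5]{KL}, \cite{CN}, and, for a sharper bound, \cite{BB}. The first step of the proof is the argument of Morse and Hedlund \cite{MH}.

\begin{proposition}\label{prop:gap}
If $g(d)\le d$ for some $d\ge1$, then $g(n)\le d^3$ for all $n\ge3d$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of two-sided infinite words whose subwords of length $d$ all lie in $L$. Let $q(n)$ count the words of length $n$ that occur in members of $\Omega$. We claim that $q(n)\le d$ for all $n$, and may assume that $\Omega\ne\emptyset$. Then $1=q(0)\le\cdots\le q(d)\le d$, so $q(j)=q(j+1)$ for some $j<d$. Thus in $\Omega$ any $j$ consecutive letters determine the next one. Hence $q(n)=q(j)$ for $n\ge j$, proving the claim.

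Form a directed graph on the words of $L$ of length $d$, with an edge from $az$ to $zb$ whenever both are vertices and $a,b$ are letters. Let $w=uvu'\in L$ have length $n\ge3d$, where $|u|=|u'|=d$. The successive subwords of $w$ of length $d$ form a walk with at least $2d+1$ terms. A vertex is repeated among its first $d+1$ terms, and also among its last $d+1$ terms. Repeating the first of the resulting cycles forever to the left, and the second forever to the right, gives a two-sided infinite walk. It spells a member of $\Omega$ containing $v$. So there are at most $d$ choices for each of $u$, $v$, and $u'$.
\end{proof}

\section{The function $t_d(n)$ and two estimates}

The \emph{spacing} of a word in $x$ and $y$ is the least distance between the positions of two of its $y$'s. It is $\infty$ if there are fewer than two $y$'s. Passing to a subword cannot decrease the spacing. For $d\ge1$, let $t_d(n)$ be the number of words of length $n$ and spacing at least $d$. (In \cite{BZ} this set of words is called $T(d-1,n)$.) Appending an $x$ shows that $t_d(n)$ is weakly increasing in $n$, and clearly
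\begin{equation}\label{eq:ends}
t_1(n)=2^n,\qquad\qquad t_d(n)=n+1\quad\text{for }n\le d.
\end{equation}

\begin{lemma}\label{lem:inject}
If $1\le d\le m$ and $r\ge1$, then $t_d(m)^r\le t_{d+1}(3mr)$.
\end{lemma}

\begin{proof}
Let $\widetilde w$ be the result of inserting an $x$ after every letter of $w$. On $r$-tuples of words of length $m$ and spacing at least $d$, the map
\[
(w_1,\ldots,w_r)\longmapsto \widetilde w_1x^m\,\widetilde w_2x^m\cdots\widetilde w_rx^m
\]
is injective, and its values have length $3mr$. Two $y$'s in the same $\widetilde w_i$ are at distance at least $2d$, and two in different blocks are at distance at least $m+1$. Both numbers are at least $d+1$.
\end{proof}

\begin{lemma}\label{lem:choice}
Let $F$ satisfy {\rm(i)} and {\rm(ii)}, and put $f=F'$ and $C=3f(1)\ge6$. For every $n\ge1$ there is a $d\ge1$ such that
\[
t_d(m)\le f(m)\quad\text{for }1\le m\le n,\qquad\text{and}\qquad f(n)\le t_d(Cn).
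\]
\end{lemma}

\begin{proof}
Given $1\le m\le n$, let $r\in\{1,2,4,\ldots\}$ be least with $mr\ge n$. Then
\begin{equation}\label{eq:power}
mr<2n\qquad\text{and}\qquad f(n)\le f(m)^r.
\end{equation}
The second inequality is trivial if $r=1$. Otherwise it follows by applying (ii) along the sequence $m,2m,\ldots,mr/2,n$.

Let $d$ be the least positive integer such that $t_d(m)\le f(m)$ for $1\le m\le n$. It exists because $d=n$ has this property, by (i) and \eqref{eq:ends}. If $d=1$, then \eqref{eq:power} with $m=1$ gives $f(n)\le f(1)^{2n}\le2^{Cn}=t_1(Cn)$. If $d>1$, then $f(m)<t_{d-1}(m)$ for some $m$ with $1\le m\le n$. Here $m>d-1$, again by (i) and \eqref{eq:ends}. So \eqref{eq:power} and Lemma \ref{lem:inject} give
\[
f(n)\le f(m)^r\le t_{d-1}(m)^r\le t_d(3mr)\le t_d(Cn).\qedhere
\]
\end{proof}

\section{A greedy construction and proof of Theorem \ref{thm:main}}

Let $F$ satisfy (i) and (ii), with $F(0)=1$, and again put $f=F'$ and $C=3f(1)$. List all words in $x$ and $y$ by increasing length. Within each length, list them by decreasing spacing, breaking ties arbitrarily. Go through the list, and \emph{keep} a word $w$ exactly when
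\begin{enumerate}
\item[(a)] all proper subwords of $w$ have been kept, and
\item[(b)] fewer than $F(|w|)$ words have been kept before $w$.
\end{enumerate}
The empty word is kept, and by (a) the kept words form a hereditary language. Let $G$ be its growth function.

\begin{theorem}\label{thm:greedy}
For every $n\ge0$ we have $G(n)\le F(n)\le G(Cn)$.
\end{theorem}

\begin{proof}
The first inequality follows from (b), applied to the last kept word of length at most $n$.

Suppose the second fails, and let $n$ be least with $G(Cn)<F(n)$. Then $n\ge1$. Choose $d$ as in Lemma \ref{lem:choice}. We claim that every word $w$ of length $m\le Cn$ and spacing at least $d$ is kept. We argue by induction on $m$, the case $m=0$ being clear. The proper subwords of $w$ are shorter and have spacing at least $d$, so (a) holds. To check (b), let $N$ be the number of words kept before $w$.

If $m\le n$, note that every word preceding $w$ in the list is either shorter than $w$, or is another word of length $m$ and spacing at least $d$. Hence
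\[
N<G(m-1)+t_d(m)\le F(m-1)+f(m)=F(m).
\]
If $n<m\le Cn$, then our supposition gives
\[
N\le G(Cn)<F(n)\le F(m).
\]
This proves the claim. In particular, at least $t_d(Cn)\ge f(n)$ words of length exactly $Cn$ are kept. By the minimality of $n$,
\[
G(Cn)\ge G\bigl(C(n-1)\bigr)+f(n)\ge F(n-1)+f(n)=F(n),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H:\mathbb N\to\mathbb N$ is strictly increasing and $c\in\mathbb N$, then $H(n)+c\le H((c+1)n)$ for $n\ge1$, and so
\begin{equation}\label{eq:shift}
H+c\sim H.
\end{equation}

We first show that every growth function is equivalent to one on the list. Let $L$ be a hereditary language with growth function $G$. If $L$ is finite, then $G$ is eventually constant, and so is equivalent to its final value. If $L$ is infinite, then $G'(n)\ge1$ for all $n$. In that case $G\sim n$ if $G'$ is bounded, and otherwise $G$ satisfies (i) and (ii) by Propositions \ref{prop:gap} and \ref{prop:square}. By Proposition \ref{prop:words} and \eqref{eq:shift}, the growth function of an algebra is either eventually constant or equivalent to that of an infinite hereditary language. The growth function of a semigroup is that of its semigroup algebra.

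Conversely, the constant $c$ is realized by the language $\{x^i:0\le i<c\}$, and every increasing linear function is realized by $\{x^i:i\ge0\}$. If $F$ satisfies (i) and (ii), then so does $F-F(0)+1$. This function is equivalent to $F$ by \eqref{eq:shift}, and Theorem \ref{thm:greedy} realizes it by a hereditary language.

It remains to realize these functions by semigroups, and hence by their semigroup algebras. For the constant $c$, take a cyclic group of order $c$. For an infinite hereditary language $L$ with growth function $G$, take $L\cup\{0\}$, where the product of two words is their concatenation if that lies in $L$, and all other products are $0$. With $0$, the empty word, and the letters in $L$ as generators, this semigroup has growth function $G+1\sim G$.
\end{proof}

\end{document}
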